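\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\eb}{\bar{\mathcal{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hb}{\bar H}
\newcommand{\lb}{\bar\ell}
\newcommand{\db}{\bar\delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ls}{\lesssim_*}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{A direct proof of metastability\\ for the one-dimensional Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

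\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Scholtes and Westdickenberg on the Cahn--Hilliard equation on a circle of length $\Lambda$. Data of bounded energy at bounded $\dot H^{-1}$ distance from an $N$-layer profile come algebraically close to the slow manifold in time $\Lambda^2$, come exponentially close in time $\Lambda^3$, and stay there for an exponentially long time, with the sharp exponent. A pointwise identity for the pressure replaces the dissipation estimates of the original proof. Two inequalities that can be integrated by hand replace the relaxation and metastability frameworks. Large initial energy is handled with a truncated $\dot H^{-1}$ distance.
\end{abstract}

\section{Introduction}

A gradient flow can linger for a very long time far from every critical point of its energy. A standard example is the Cahn--Hilliard equation
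\begin{equation}\label{ch}
u_t=\mu_{xx},\qquad \mu:=-u_{xx}+G'(u),\qquad x\in\mathbb{R}/\Lambda\mathbb{Z},
\end{equation}
with a double-well potential $G$ and $\Lambda\gg1$. This is the $\dot H^{-1}$ gradient flow with energy and dissipation
\[
E(u):=\int \tfrac12u_x^2+G(u)\dd x,\qquad D:=\int\mu_x^2\dd x .
\]
Solutions form plateaus near $\pm1$, separated by transition layers that then move exponentially slowly.

Scholtes and Westdickenberg \cite[theorem 1.5]{SW} proved this for data that need not be close to a layered state. Their proof joins the relaxation framework of \cite{OW} to the metastability framework of \cite{OR}. It uses linear and nonlinear coercivity estimates for $D$, an ODE lemma, an auxiliary weak norm with an approximation lemma, two abstract metastability propositions, and a spectral estimate for $\dot D$. The proof below uses none of these. Apart from well-posedness of \eqref{ch}, it is self-contained.

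\subsection{Setting and main result}

As in \cite{SW}, the potential $G\in C^2(\mathbb{R})$ is even, vanishes at $\pm1$, is positive elsewhere, and satisfies $G'\le0$ on $[0,1]$ and $C_G^2:=G''(1)>0$. We also assume
\begin{equation}\label{G2}
\int_0^1\frac{\omega(r)}{r}\dd r<\infty,\quad\text{where }\omega(r):=\max_{[1-r,1]}|G''-C_G^2|,
\qquad\text{and}\qquad \int_0^\infty\sqrt{G}=\infty .
\end{equation}

\begin{remark}
The conditions \eqref{G2} are not listed in \cite{SW}, but stronger ones are used there: the proof of lemma 3.10 involves $G'''$, and lemma 3.3 asserts $\sup|u|\lesssim1+E(u)$. We use the first condition only in \eqref{timemap}, to obtain the sharp exponent. Without it, the proof gives the theorem with any smaller positive constant in place of $C_G$.
\end{remark}

We write $\norm{\cdot}$ and $\norm{\cdot}_{-1}$ for the $L^2$ and $\dot H^{-1}$ norms and consider solutions of mean zero. The function $S(z):=\int_0^z\sqrt{2G}$ satisfies
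\begin{equation}\label{mm}
|S(u)_x|\le\tfrac12u_x^2+G(u),
\end{equation}
so the energy bounds $\sup|u|$. After a modification of $G$ outside a bounded interval, $E+C\norm{\cdot}_{-1}^2$ is convex, and the standard theory \cite{B} applies. It gives a unique solution $u\in C([0,\infty);H^1)$, absolutely continuous in $\dot H^{-1}$, which at every $t>0$ lies in $H^3$ and has right derivative $\mu_{xx}$. For $s\le t$,
\begin{equation}\label{gf}
E(u(s))-E(u(t))=\int_s^tD,\qquad
\norm{u(t)-u(s)}_{-1}\le\int_s^tD^{1/2}\le\Bigl((t-s)\int_s^tD\Bigr)^{1/2}.
\end{equation}

For even $k$, the slow manifold $\N_k(\ell)$ consists of the \emph{profiles} $v$ with the following properties. The zeros $c=(x_1,\dots,x_k)$ of $v$ are at mutual distance at least $\ell$. On each $I_i=(x_i,x_{i+1})$, $v$ minimizes the energy subject to zero boundary values, and its signs alternate.

Fix $N$ and $\bar v\in\N_N(\ell_0)$ with zeros $\bar c$, and let $\Hb:=\norm{u-\bar v}_{-1}^2$. We call $N$ zeros $c$ of $u$ \emph{associated} if
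\[
|c-\bar c|:=\max_i|x_i-\bar x_i|\le C_0(1+\Hb)^{1/3},
\]
where $C_0$ is a fixed large constant. This includes the zeros of \cite[lemma 1.2]{SW}. Let $v$ be the profile with zeros $c$ and the same sequence of signs as $\bar v$, and set
\[
f:=u-v,\qquad \E:=E(u)-E(v)\ge0,\qquad \E_0:=\E(0).
\]
No regularity of $t\mapsto c(t)$ is assumed. With $\ell(0)$ and $\lb$ the smallest gaps in $c(0)$ and $\bar c$, define
\[
\delta:=\Lambda^{-1/2}e^{-C_G\ell(0)},\qquad \db:=\lb^{-1/2}e^{-C_G\lb}.
\]

\begin{notation}
Constants in $\lesssim$ and $\sim$ are universal: they depend only on $G$, $N$, and $C_0$. Constants in $\ls$ and $\sim_*$ may also depend on $C_H$, $C_E$, and $C_1$ below.
\end{notation}

\begin{theorem}[Scholtes--Westdickenberg]\label{t:main}
For $C_H,C_E,C_1>1$ there is $\Lambda_1$ such that the following holds. Suppose
\[
\Lambda\ge\Lambda_1,\qquad \ell_0\ge\Lambda/C_1,\qquad \Hb(0)\le\Hb_0\le C_H,\qquad E(u_0)\le E_0\le C_E,
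\]
and let $K_0:=\Hb_0+\E_0$. For $t\le\delta^{-1}$ we have $E(u)\le E_0$ and $\Hb\ls1$, and associated zeros exist. For every choice of them, $v\in\N_N(\ell_0/2)$ and the following holds.
\begin{enumerate}
\item[(i)] There is $s_1\ls K_0\Lambda^2$ such that on $[0,s_1]$
\[
\norm{f}_{H^1}^2+\E\ls\min\{\E_0,K_0/t\},\qquad \Hb\ls K_0,\qquad |c-\bar c|^2\ls(K_0\E)^{1/2},
\]
the last estimate provided that $\E_0\ge\Lambda^{-2}$. At time $s_1$ we have $\norm{f}_{H^1}^2+\E\lesssim\Lambda^{-2}$.
\item[(ii)] On $[s_1,\delta^{-1}]$, with the universal constant $C_{\rm ed}$ of \eqref{eed},
\begin{gather*}
\norm{f}_{H^1}^2+\E\ls\Lambda^{-2}\exp\Bigl(\frac{-2t}{C_{\rm ed}\Lambda^2}\Bigr)+\delta,\\
|c(t)-c(s_1)|\ls\Lambda^{-1/2},\qquad \norm{u(t)-u(s_1)}_{-1}\ls1 .
\end{gather*}
On $[s_1+1,\delta^{-1}]$ the solution has exactly $N$ zeros, all simple, and $D\lesssim\Lambda^{-2}$.
\item[(iii)] There is $s_2\ls\ell(0)\Lambda^2$ such that for $s,t\in[s_2,\delta^{-1}]$
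\begin{gather*}
\norm{f}_{H^1}^2+\E+D\lesssim\Lambda^2\db^2,\\
\ell(0)^{1/2}|c(t)-c(s)|+\norm{u(t)-u(s)}_{-1}\lesssim\db\,(|t-s|+\Lambda^2).
\end{gather*}
Moreover $\db\sim_*\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:form}
In \cite{SW}, the role of $K_0$ is played by the larger quantity $\Hb_0+\E_0+\E_0^3$. In (ii) one may use any constant for which \eqref{eed} holds, and so also that of \cite[lemma 2.7]{SW}. Two details of the wording in \cite{SW} had to be corrected.

First, some proviso is needed in (i), because a small translate of $\bar v$ has $\E_0=0$ and $c(0)\ne\bar c$. The proof in \cite{SW} also sets the case $\E_0<\Lambda^{-2}$ aside.

Second, (iii) is stated there with $\delta$ and universal constants. It holds with $\delta$ and $\ls$, and with $\db$ and universal constants. It fails with $\delta$ and universal constants, as we show in subsection \ref{ss:ex}.
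\end{remark}

\subsection{Previous results in the literature}

Slow motion for the Allen--Cahn equation was established in \cite{CP,FH,BK} for well-prepared data and in \cite{C,OR} for data at order-one distance. For \eqref{ch}, well-prepared data are treated in \cite{ABF,BH,BX,G}. Relaxation to a kink or a bump from order-one distance is proved in \cite{OW,OSW,BSW}, under an energy bound that leaves no room for an additional pair of layers. Small $L^2$ perturbations of a kink are studied in \cite{KS}. Our references to \cite{SW} are to its arXiv version. There is also a corrigendum \cite{SWc}, which we have not been able to consult.

Several of our ingredients are known, and we reprove them. Lemmas \ref{l:convex} and \ref{l:close}(a), the energy bound in lemma \ref{l:move}, and the idea behind \eqref{star} come from \cite{OR}. Estimating shifts with a cutoff function, and counting zeros with the discrepancy, are ideas of \cite{OW,SW}; for the discrepancy see also \cite{BOS}. Deriving $1/t$ decay by differentiating the squared distance is classical for convex energies \cite{B}, and was adapted to \eqref{ch} in \cite{OW}. The pressure is the classical quantity behind the Gibbs--Thomson law, cf.\ \cite{LM}. To our knowledge, its use in place of a coercivity estimate for $D$ is new, as is proposition \ref{p:large}.

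\section{Method and proof of main result}

We state the tools here, deduce the theorem in subsection \ref{ss:main}, and prove the tools in sections \ref{S:aux} and \ref{S:large}. In the lemmas $\ell$ is assumed to be large, and the constants do not depend on $k$.

\subsection{The slow manifold}

Let $\phi$ be the kink, defined by $\phi'=\sqrt{2G(\phi)}$ and $\phi(0)=0$. Its energy is $e_*=2S(1)$. Let $v_\ell$ be a nonnegative minimizer of the energy in $H_0^1(0,\ell)$. We denote its energy by $e(\ell)$ and its first integral by $p(\ell):=G(v_\ell)-\frac12(v_\ell')^2$. For a profile $v$, let $d:=\operatorname{dist}(\cdot,c)\,\sgn v$.

\begin{lemma}[Profiles]\label{l:prof}
We have $0<v_\ell<1$ on $(0,\ell)$, $p(\ell)\sim e^{-C_G\ell}$, and $e_*\ge e(\ell)\to e_*$. There is $\kappa\in(0,C_G/2]$ such that every $v\in\N_k(\ell)$ satisfies
\[
1-|v|+|v_x|\lesssim e^{-C_G|d|},\qquad |v-\phi(d)|\lesssim e^{-\kappa\ell}.
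\]
\end{lemma}

\begin{lemma}[Convexity]\label{l:convex}
There is $\epsilon_0\in(0,1)$ such that, if $w\in H_0^1(0,\ell)$ and $f=w-v_\ell$ satisfies $\norm f_\infty\le\epsilon_0$, then
\[
E(w)-e(\ell)\sim\norm f_{H^1}^2\lesssim\int_0^\ell w_xf_x+G'(w)f\dd x .
\]
\end{lemma}

We say that $u$ is \emph{close} to a profile $v$ if $u$ vanishes at the zeros of $v$ and $\norm{u-v}_\infty\le\epsilon_0$. In that case, on each $I_i$ and hence on the circle,
\begin{equation}\label{convex}
E(u)-E(v)\sim\norm f_{H^1}^2\lesssim\int\mu f\dd x .
\end{equation}
Here and below, statements involving $\mu$ or $D$ refer to $u\in H^3$.

\begin{lemma}[Closeness]\label{l:close}
(a) There is $\gamma\in(0,1)$ such that, if $u$ vanishes at the zeros of $v\in\N_k(\ell)$, $\norm{u-v}^2\le\ell$, and $E(u)-E(v)\le\gamma$, then $u$ is close to $v$.

(b) Let $u$ have mean zero and $E(u)\le A$, and let $\Delta:=D+\Lambda^{-2}$ be small in terms of $A$. Then, with constants depending on $A$, we have $\norm\mu+\norm\mu_\infty\lesssim1$, and the zeros of $u$ are simple and at mutual distance $\gtrsim\log(1/\Delta)$. Moreover $u$ is close to the profile that has the same zeros and signs as $u$.
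\end{lemma}

\begin{lemma}[Moving the zeros]\label{l:move}
Let $v,\tilde v\in\N_N(\ell)$ have the same sequence of signs, and let $a:=|c-\tilde c|\le\ell/8$. Then
\begin{equation}\label{lip}
|E(v)-E(\tilde v)|\lesssim e^{-C_G\ell}a,\qquad
|v-\tilde v-\phi(d)+\phi(\tilde d)|\lesssim e^{-\kappa\ell}a .
\end{equation}
If $u,\tilde u$ have mean zero and $b:=\norm{u-v}+\norm{\tilde u-\tilde v}\lesssim1$, then
\begin{equation}\label{shift}
a\lesssim L^{-1/2}\norm{u-\tilde u}_{-1}+L^{1/2}b\qquad\text{for }1\le L\le\ell/8 .
\end{equation}
\end{lemma}

\subsection{The pressure}

The dissipation controls the oscillation of $\mu$:
\begin{equation}\label{osc}
|\mu(x)-\mu(y)|\le(|x-y|D)^{1/2}.
\end{equation}
To control $\mu$ itself, let $\chi$ be a step function with values $\pm1$, and define the pressure
\[
P:=G(u)-\tfrac12u_x^2-\mu(u-\chi).
\]
Since $(G(u)-\frac12u_x^2)_x=\mu u_x$, we have
\begin{equation}\label{P}
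P_x=-\mu_x(u-\chi)\ \text{ between the jumps of }\chi,\qquad [P]=\pm2\mu\ \text{ at the jumps}.
\end{equation}

\begin{lemma}[Gibbs--Thomson law]\label{l:gt}
If $u$ is close to $v\in\N_k(\ell)$ and $E(u)-E(v)\le1$, then
\begin{equation}\label{gt}
\pm2\mu(x_i)=p(|I_i|)-p(|I_{i-1}|)+O\bigl(D^{1/2}+\ell^{-1/2}|\mu(x_i)|\bigr).
\end{equation}
In particular $|\mu(x_i)|\lesssim D^{1/2}+e^{-C_G\ell}$.
\end{lemma}

\begin{proof}
Take $\chi=\sgn v$, and let $I$ be $I_i$ or $I_{i-1}$. On $I$, both $u-\chi$ and $v-\chi$ are bounded in $H^1$, and
\[
P-p(|I|)=G(u)-G(v)-\tfrac12(u_x+v_x)f_x-\mu(u-\chi).
\]
We have $|G(u)-G(v)|\lesssim|f|(|u-\chi|+|v-\chi|)$, and \eqref{convex} gives $\norm f_{H^1(I)}\lesssim\norm\mu_{L^2(I)}$. With \eqref{osc} it follows that
\[
\frac1{|I|}\int_I|P-p(|I|)|\dd x\lesssim\frac{\norm\mu_{L^2(I)}}{|I|}\le\ell^{-1/2}|\mu(x_i)|+D^{1/2}.
\]
By \eqref{P} the oscillation of $P$ on $I$ is $\lesssim D^{1/2}$, so the same bound holds for $\sup_I|P-p(|I|)|$. The jump condition gives \eqref{gt}.
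\end{proof}

\subsection{Large energy}

The preceding lemmas suffice for data with a small energy gap. Data of large energy may contain additional layers, and the next result says that these disappear in bounded time.

\begin{proposition}\label{p:large}
For $A\ge1$ and $\gamma>0$ there are $T_0$ and $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $\chi$ be a $\pm1$-valued function of mean zero with $N$ jumps at mutual distance at least $\Lambda/A$. If $E(u_0)\le A$ and $\norm{u_0-\chi}_{-1}^2\le A$, then $E(u(T_0))\le Ne_*+\gamma$.
\end{proposition}

In \cite{SW} the constants of the first phase depend on an a priori bound for $\Hb$, which then has to be recovered from the resulting estimate. We do not see how to close that loop for large energy. Proposition \ref{p:large} removes the dependence.

A \emph{defect} is a maximal open interval $J$ on which $\chi$ is constant and $u\chi<0$. On $J$ every primitive of $u-\chi$ is monotone, with slope at least $1$ in modulus. Therefore
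\begin{equation}\label{defect}
|J|^3\le12\norm{u-\chi}_{-1}^2 .
\end{equation}

\subsection{Proof of theorem \ref{t:main}}\label{ss:main}

Throughout, $\Lambda$ is large in terms of $C_H,C_E,C_1$. We write $a:=|c-\bar c|$ and $\eb:=E(u)-E(\bar v)$.

\step{Step 0: Reduction to a small energy gap.}
By lemma \ref{l:prof}, $\bar v-\sgn\bar v$ is, up to an exponentially small error, a sum of $N$ exponentially decaying functions, each odd about a point $\bar x_i$. Moving one jump of $\sgn\bar v$ by an exponentially small amount therefore gives a step function $\chi$ of mean zero with $\norm{\bar v-\chi}_{-1}\lesssim1$. If $u$ has no zero within distance $\rho<\lb/2$ of a jump, there is a defect of length at least $\rho$. So by \eqref{defect} associated zeros exist whenever $\Hb\le\Lambda^{1/2}$. In particular $|\ell(0)-\lb|\ls1$, whence $\ell(0)\sim\lb$ and $\delta\sim_*\db$.

Let $T_*\le\delta^{-1}$ be maximal such that $\Hb\le\Lambda^{1/2}$ on $[0,T_*]$. On this interval $a\lesssim\Lambda^{1/6}$. Hence $v\in\N_N(\lb/2)$, and $\E-\eb$ is exponentially small by \eqref{lip}. Also
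\begin{equation}\label{rough}
\norm f_{H^1}^2\ls1+\Hb^{1/2},
\end{equation}
because $\norm{u-\bar v}^2\le\Hb^{1/2}\norm{u_x-\bar v_x}$ and $\norm{v-\bar v}^2\lesssim1+a$.

Let $t_*$ be the first time at which $\eb\le\gamma/2$, with $\gamma$ from lemma \ref{l:close}. Since $E(\bar v)\to Ne_*$, proposition \ref{p:large} gives $t_*\ls1$. By \eqref{gf} we have $\Hb\ls1$ on $[0,t_*]$, so $t_*<T_*$.

On $[t_*,T_*]$, lemma \ref{l:close}(a) and \eqref{rough} show that $u$ is close to $v$. Thus \eqref{convex} and lemma \ref{l:gt} apply, with universal constants. Taking for $L$ in \eqref{shift} the admissible value nearest to $(\Hb/\E)^{1/2}$, we find
\begin{equation}\label{a}
a^2\lesssim(\Hb\E)^{1/2}+\E+\Hb/\lb\qquad\text{on }[t_*,T_*].
\end{equation}

\step{Step 1: The first phase.}
Let $s_1\ge t_*$ be the first time at which $\eb\le\frac12\Lambda^{-2}$, or $T_*$ if that is earlier. If $s_1=0$, then $\E_0<\Lambda^{-2}$ and (i) follows from \eqref{convex}. So let $s_1>0$. Then $\E\sim\eb\ge\frac12\Lambda^{-2}$ on $[0,s_1]$. If $t_*>0$, then $K_0\sim_*\E\sim_*1$ on $[0,t_*]$, and the estimates in (i) hold there by step 0.

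On $[t_*,s_1]$ we use
\begin{equation}\label{Hdot}
\frac12\ddt\Hb=-\int\mu f\dd x-\int\mu(v-\bar v)\dd x .
\end{equation}
By lemma \ref{l:gt}, \eqref{osc}, and \eqref{lip},
\[
|\mu|\lesssim(1+|d|)^{1/2}D^{1/2}+e^{-C_G\lb/2},\qquad
|v-\bar v|\lesssim\int_{-a}^a\phi'(d+r)\dd r+e^{-\kappa\lb/2}a .
\]
The last integral in \eqref{Hdot} is therefore $O(a(1+a)^{1/2}D^{1/2})$, up to an exponentially small term that can be absorbed by $\eb$. Now \eqref{convex} and Young's inequality give
\[
\ddt\Hb+\frac{\eb}{C}\lesssim(a^2+a^3)\frac D{\eb}.
\]
Let $Z:=\max_{[t_*,s_1]}(\Hb+\eb)$. Since $\eb\le\min\{1,Z\}$ and $Z\le\lb$, estimate \eqref{a} yields $a^2+a^3\lesssim Z^{3/4}\eb^{1/4}+Z/\lb$. As $D=-\ddt\eb$, the right-hand side can be integrated explicitly:
\[
Z+\int_{t_*}^{s_1}\eb\dd t\lesssim\Hb(t_*)+\eb(t_*)+Z^{3/4}\eb(t_*)^{1/4}+Z\,\frac{\log\Lambda}{\lb}.
\]
We absorb the terms containing $Z$, add the contribution of $[0,t_*]$, and use that $\eb$ is nonincreasing. The result is
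\[
\Hb(t)\ls K_0,\qquad t\,\eb(t)\le\int_0^t\eb\ls K_0\qquad\text{on }[0,s_1].
\]
Hence $s_1\ls K_0\Lambda^2$ and $s_1<T_*$, so that $\E(s_1)\le\Lambda^{-2}$. The bound on $a$ follows from \eqref{a}, since $\E\lesssim K_0\ls1$ and $1/\lb\ls\E^{1/2}$. With \eqref{convex}, this proves (i).

\step{Step 2: The second and third phases.}
On $[s_1,T_*]$ we have $\E\le\Lambda^{-2}$, so \eqref{a} gives
\begin{equation}\label{a2}
a^2\lesssim(1+\Hb)/\lb .
\end{equation}
Thus $a\le1$ and $v\in\N_N(\lb-2)$. By \eqref{convex}, \eqref{osc}, and lemma \ref{l:gt} we have $\E\lesssim\norm\mu^2\lesssim\Lambda^2D+\Lambda e^{-2C_G\lb}$. So for a universal constant $C_{\rm ed}$,
\begin{equation}\label{eed}
\E\le\tfrac12C_{\rm ed}\Lambda^2(D+\db^2).
\end{equation}
For $s_1\le s\le t\le T_*$, estimate \eqref{shift} with $L\sim\lb$ and \eqref{gf} give
\begin{equation}\label{motion}
\lb^{1/2}|c(t)-c(s)|+\norm{u(t)-u(s)}_{-1}\lesssim\Bigl((t-s)\int_s^tD\Bigr)^{1/2}+\Lambda\bigl(\E(s)+\E(t)\bigr)^{1/2}.
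\end{equation}
By \eqref{lip},
\[
\E(t)-\E(s)+\int_s^tD=E(v(s))-E(v(t))\lesssim\db\,\lb^{1/2}|c(t)-c(s)| .
\]
Inserting \eqref{motion} and using Young's inequality, we obtain
\begin{equation}\label{star}
\E(t)+\int_s^tD\le3\E(s)+C\db^2(t-s+\Lambda^2).
\end{equation}

Let $t_j:=s_1+jB\Lambda^2$ with $B\ge1$. If $t_{j+1}\le T_*$, then by \eqref{star} there is a time in $(t_j,t_{j+1})$ at which $D\lesssim\E(t_j)/(B\Lambda^2)+\db^2$. Apply \eqref{eed} at that time, and \eqref{star} from that time on. For a large universal $B$ this gives $\E(t_{j+1})\le\frac14\E(t_j)+C\Lambda^2\db^2$. By iteration and \eqref{star},
\begin{equation}\label{iter}
\E(t)+\int_{t_j}^tD\lesssim4^{-j}\Lambda^{-2}+\Lambda^2\db^2\qquad\text{for }t_j\le t\le\min\{t_{j+1},T_*\}.
\end{equation}
For such $t$, \eqref{gf} gives $\norm{u(t)-u(t_j)}_{-1}\lesssim2^{-j}+\Lambda^2\db$. Summing over $j$, we get
\[
\norm{u(t)-u(s_1)}_{-1}\lesssim1+\db(t+\Lambda^2)\ls1\qquad\text{on }[s_1,T_*].
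\]
Therefore $\Hb\ls1$ and $T_*=\delta^{-1}$.

Now \eqref{a2} gives $a\ls\Lambda^{-1/2}$, and \eqref{lip} gives $|\E-\eb|\ls\delta$. Hence \eqref{eed} implies
\[
\ddt\eb+\frac{2}{C_{\rm ed}\Lambda^2}\,\eb\ls\frac{\delta}{\Lambda^2}.
\]
Gronwall's lemma and $s_1\ls\Lambda^2$ complete the proof of the displayed estimates in (ii).

Let $j\lesssim\lb$ be the first index with $4^{-j}\le\db^2$, and set $s_2:=t_j+1$. By \eqref{iter} we have $\E\lesssim\Lambda^2\db^2$ on $[s_2-1,\delta^{-1}]$. Inserting this into \eqref{star} and \eqref{motion} proves (iii), except for the bound on $D$.

\step{Step 3: Dissipation and zeros.}
On $[s_1,\delta^{-1}]$ we have $|u|\le1+\epsilon_0<2$. So for small $h>0$ the difference $w:=u(\cdot+h)-u$ in time satisfies
\[
\frac12\ddt\norm w_{-1}^2\le-\norm{w_x}^2+C\norm w^2\lesssim\norm w_{-1}^2,
\]
where we used $\norm w^2\le\norm w_{-1}\norm{w_x}$. Integrating, dividing by $h^2$, and letting $h\to0$ gives $D(t)\lesssim D(s)$ for $s_1\le t-1<s\le t$. By \eqref{star},
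\[
D(t)\lesssim\int_{t-1}^tD\lesssim\E(t-1)+\Lambda^2\db^2\qquad\text{on }[s_1+1,\delta^{-1}].
\]
This gives both bounds on $D$. By lemma \ref{l:close}(b), the zeros of $u$ are then simple and far apart. If there are $k$ of them, then $k(e_*-o(1))\le E(u)\le Ne_*+\Lambda^{-2}$, so $k=N$. \qed

\section{Auxiliary proofs}\label{S:aux}

\subsection{Profiles and convexity}

\begin{proof}[Proof of lemma \ref{l:prof}]
Comparison with $\phi(\min\{x,\ell-x\})$ gives $e(\ell)\le e_*<\ell G(0)$, so a minimizer $w$ is not identically zero. The function $\min\{|w|,1\}$ is also a minimizer and hence solves $w''=G'(w)$. Uniqueness for this ODE gives $0<|w|<1$ on $(0,\ell)$. It also shows that $v_\ell$ is symmetric about each critical point. So $v_\ell$ increases on $(0,\ell/2)$ to its maximum $M$, and $p(\ell)=G(M)\le e_*/\ell$. Thus $M\to1$, and $e(\ell)\ge2S(M)\to e_*$ by \eqref{mm}.

For $0<m<r\le1$ we have $2(G(1-r)-G(1-m))=(C_G^2+O(\omega(r)))(r^2-m^2)$. By \eqref{G2} it follows that, as $m\to0$,
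\begin{equation}\label{timemap}
\tau(m):=\int_m^1\frac{\mathrm{d}r}{\sqrt{2(G(1-r)-G(1-m))}}=\frac1{C_G}\log\frac1m+O(1).
\end{equation}
On $[0,\ell/2]$ we have $v_\ell'=\sqrt{2(G(v_\ell)-G(M))}$. Hence $\ell/2=\tau(1-M)$ and $x\le\tau(1-v_\ell(x))$. The first relation gives $p(\ell)\sim(1-M)^2\sim e^{-C_G\ell}$. The second, together with monotonicity, gives $v_\ell'\lesssim1-v_\ell\lesssim e^{-C_Gx}$. The same bounds hold for $\phi$.

For $x\ge0$ let
\begin{equation}\label{r}
r_\ell(x):=v_\ell(\min\{x,\ell/2\})-\phi(x),\qquad\text{so that}\quad v-\phi(d)=r_{|I_i|}(|d|)\,\sgn v\ \text{ on }I_i.
\end{equation}
The slopes of $v_\ell$ and $\phi$ at $0$ differ by $O(p(\ell))$, so Gronwall's lemma gives $|r_\ell|+|r_\ell'|\lesssim e^{-C_G\ell+Cx}$ on $[0,\ell/2]$. We use this for $x$ up to a small multiple of $\ell$, and the exponential decay beyond. This yields
\begin{equation}\label{r2}
|r_\ell|+|r_\ell'|\lesssim e^{-\kappa\ell},
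\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:convex}]
The function $b:=\phi''/\phi'$ is bounded, tends to $-C_G$ at $+\infty$, and satisfies $b'+b^2=G''(\phi)$. For $g\in H_0^1(0,\infty)$ we therefore have
\[
\int_0^\infty g_x^2+G''(\phi)g^2\dd x=\norm{g_x-bg}^2,\qquad
g(x)=\int_0^x\frac{\phi'(x)}{\phi'(y)}(g_x-bg)(y)\dd y .
\]
The kernel is $\lesssim e^{-C_G(x-y)/2}$, so $\norm g_{H^1}\lesssim\norm{g_x-bg}$ by Young's convolution inequality.

Let $\vartheta:=\pi x/(2\ell)$. Apply this bound to $f\cos\vartheta$ and to the reflection of $f\sin\vartheta$, and add:
\[
\norm f_{H^1}^2\lesssim\int_0^\ell f_x^2+qf^2\dd x,\qquad
q:=G''(\phi(x))\cos^2\vartheta+G''(\phi(\ell-x))\sin^2\vartheta+\frac{\pi^2}{4\ell^2}.
\]
By lemma \ref{l:prof}, $q-G''(v_\ell)\to0$ uniformly as $\ell\to\infty$. So for small $\epsilon_0$ and $0\le s\le1$,
\[
Q(s):=\int_0^\ell f_x^2+G''(v_\ell+sf)f^2\dd x\sim\norm f_{H^1}^2 .
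\]
Since $v_\ell$ is a critical point, the two outer expressions in the lemma equal $\int_0^1(1-s)Q(s)\dd s$ and $\int_0^1Q(s)\dd s$.
\end{proof}

\subsection{Closeness}

\begin{proof}[Proof of lemma \ref{l:close}]
(a) Let $o(1)$ refer to $\gamma\to0$ and $\ell\to\infty$. The energy gap on each $I_i$ is nonnegative. Hence $u$ has energy at most $e_*+\gamma$ on each $I_i$, and in particular $u$ is bounded. Fix $i$ and let $x_i=0$. At some $y$ in the middle third of $I_i$ we have $G(u(y))=o(1)$. After replacing $u$ by $-u$ if necessary, $u(y)=1+o(1)$.

By \eqref{mm}, the energy on either side of $y$ is at least $S(u(y))=e_*/2+o(1)$. It therefore equals $S(u(y))+o(1)$, which implies
\[
\int_0^y\bigl(u_x-\sqrt{2G(u)}\bigr)^2\dd x=o(1),\qquad \int_0^y|S(u)_x|\dd x\le S(u(y))+o(1).
\]
Since $\sqrt{2G}$ is locally Lipschitz, the first relation and Gronwall's lemma give $u=\phi+o(1)$ on bounded intervals. By the second, $S(u)$ is nondecreasing on $(0,y)$ up to an error $o(1)$. So $u=\phi+o(1)$ uniformly on $(0,y)$, and the other side of $y$ is treated in the same way. Thus $u=\pm v+o(1)$ on $I_i$. The minus sign is excluded by $\norm{u-v}^2\le\ell$.

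(b) As $u$ is bounded, $G'(u)^2\lesssim G(u)$. So $\norm\mu^2=\int\mu_xu_x+\mu G'(u)\dd x\lesssim D^{1/2}+\norm\mu$, which gives $\norm\mu\lesssim1$. Averaging \eqref{osc} over an interval of length $\Delta^{-1/2}\le\Lambda$ gives $\norm\mu_\infty\lesssim\Delta^{1/4}$. The discrepancy $\xi:=G(u)-\frac12u_x^2$ satisfies $\int|\xi|\le A$ and $\norm{\xi_x}=\norm{\mu u_x}\lesssim\Delta^{1/4}$. Averaging over length $\Delta^{-1/6}$ gives $\norm\xi_\infty\lesssim\Delta^{1/6}$.

At a zero $x_i$ we therefore have $|u_x|=\phi'(0)+O(\Delta^{1/6})$. Apply Gronwall's lemma to $u_{xx}=G'(u)-\mu$. For some $\rho\sim\log(1/\Delta)$ it gives $u(x_i+\cdot)=\pm\phi+O(\Delta^{1/12})$ in $C^1([-2\rho,2\rho])$. So the zeros are simple and at least $2\rho$ apart. On $[x_i+\rho,x_{i+1}-\rho]$ the extrema of $u$ are attained at the endpoints or at critical points, where $G(u)=\xi$. Hence $|u|=1+o(1)$ there as $\Delta\to0$. Thus $u=\phi(d)+o(1)$ everywhere, and lemma \ref{l:prof} concludes the proof.
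\end{proof}

\subsection{Moving the zeros}

\begin{proof}[Proof of lemma \ref{l:move}]
Insert a constant piece of length $h\ge0$ at the maximum $M$ of $v_\ell$, and call the result $w$. Comparison with $w$ gives $e(\ell+h)\le e(\ell)+hp(\ell)$. Cutting out the middle of $v_{\ell+h}$ gives $e(\ell)\le e(\ell+h)$. This proves the first bound in \eqref{lip}.

By \eqref{r2}, lemma \ref{l:convex} applies to $w$ on $(0,\ell+h)$. The function $-w_{xx}+G'(w)$ equals $G'(M)$ on the inserted piece and vanishes elsewhere. Hence $\norm{w-v_{\ell+h}}_\infty^2\lesssim h|G'(M)|\norm{w-v_{\ell+h}}_\infty$, that is,
\[
\norm{r_{\ell+h}-r_\ell}_\infty\lesssim he^{-C_G\ell/2}.
\]
(For $h=0$ this shows that $v_\ell$ is unique.) On $I_i\cap\tilde I_i$, the second bound in \eqref{lip} follows from this, \eqref{r}, \eqref{r2}, and $|d-\tilde d|\le a$. Between $x_i$ and $\tilde x_i$ it follows from \eqref{r2}, $r_\ell(0)=0$, and $|d|+|\tilde d|\le a$.

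For \eqref{shift}, choose $i$ with $|x_i-\tilde x_i|=a$. Let $\zeta$ equal $1$ between these two points and decrease linearly to $0$ over a distance $L$ on both sides. On its support, $\phi(d)-\phi(\tilde d)=\pm\int_{x_i}^{\tilde x_i}\phi'(\cdot-y)\dd y$. With \eqref{lip} this gives
\[
a\lesssim\Bigl|\int\zeta(v-\tilde v)\dd x\Bigr|\lesssim L^{-1/2}\norm{u-\tilde u}_{-1}+(L+a)^{1/2}b .
\]
We conclude by Young's inequality and $b^2\lesssim L^{1/2}b$.
\end{proof}

\subsection{The example for remark \ref{r:form}}\label{ss:ex}

This subsection is not needed for the theorem. Let $N=4$, and let $\bar v$ have mean zero and gaps $(1,2,3,2)\Lambda/8+o(1)$. Fix $R>0$. A localized perturbation of mean zero lengthens the shortest gap by $R$ and creates no new zeros. It gives admissible data, with $C_H$ and $C_E$ depending on $R$, for which $\delta\sim e^{-C_GR}\db$.

By \eqref{star} and (iii), $D\lesssim\db^2$ at some time in $[s_2,s_2+\Lambda^2]$. Then \eqref{gt} gives $|\mu|\gtrsim\Lambda^{1/2}\db$ at an end of the shortest gap. By \eqref{osc} this persists on an adjacent interval of length $\sim\Lambda$. Testing $\mu=-f_{xx}+G'(u)-G'(v)$ with a bump function on that interval yields $\norm f^2\gtrsim\Lambda^2\db^2\sim e^{2C_GR}\Lambda^2\delta^2$. Here the constants are universal and $R$ is arbitrary.

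\section{Large energy proof}\label{S:large}

The distance $\norm{u-\chi}_{-1}^2$ may grow because of the defects. We therefore replace the square of the primitive of $u-\chi$ by a function that is linear above a threshold $\theta$ (Huber's function). In the time derivative, a defect then contributes only a mass of about $\theta$, whatever its length.

\begin{proof}[Proof of proposition \ref{p:large}]
In this proof, constants may depend on $G$, $N$, and $A$.

\step{Step 1: A long energy plateau.}
If the claim fails, there are admissible $u_n$ and $\chi_n$ with $\Lambda_n\to\infty$ and $E(u_n(n))>Ne_*+\gamma$. By Helly's theorem we may assume that $E(u_n(t))$ converges for every $t$. As $t\to\infty$, the limit decreases to some
\[
E_*\ge Ne_*+\gamma .
\]
Let $\beta>0$ be a small constant, fixed in step 4. Choose $0<\eta\le\beta^2/8$ such that $(E_*,E_*+2\eta]$ contains no multiple of $e_*$. Then choose $t_0$, $T$, and $n$ large, in this order, and drop the index $n$.

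Let $F$ be the primitive of $u-\chi$ with mean zero, so that $F_t=\mu_x$. Set $H:=\norm F^2$ and $Y:=E(u)-E_*$. By \eqref{gf}, $H\lesssim1+t$. We may assume
\begin{equation}\label{plateau}
\Lambda\ge T^2,\qquad -1/T\le Y\le\eta\ \text{ on }[t_0,T],\qquad H(t_0)\le\eta t_0 .
\end{equation}
For the last bound, apply \eqref{gf} between $t_0$ and a fixed time at which the limiting energy is below $E_*+\eta/4$.

\step{Step 2: Good times.}
Call $t\in[t_0,T]$ \emph{good} if $tD\le1$. At a good time $\Delta=D+\Lambda^{-2}\le2/t$, so lemma \ref{l:close}(b) applies. Let $v$ now be the profile determined by \emph{all} $k$ zeros of $u$, and let $f=u-v$. The zeros are $\gtrsim\log t$ apart, and $E(v)\le E(u)\le E_*+\eta$. Hence $k\lesssim1$ and $ke_*\le E_*+2\eta$. By the choice of $\eta$, it follows that $E(v)\le ke_*\le E_*$. So \eqref{convex} gives $\alpha\in(0,1)$, depending only on $G$, with
\begin{equation}\label{good}
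\alpha\bigl(Y+\norm f_{H^1}^2\bigr)\le\int\mu f\dd x .
\end{equation}

Set $X:=\norm f_{H^1}^2+tD$ at good times and $X:=tD$ at other times. At a good time, every point is within distance $t^{1/2}$ of an interval of length $\sim t^{1/2}$ without zeros. Testing $\mu=-f_{xx}+G'(u)-G'(v)$ with a bump function on that interval and using \eqref{osc}, we get
\begin{equation}\label{musup}
\norm\mu_\infty\lesssim t^{-1/4}\norm f+t^{1/4}D^{1/2}\lesssim t^{-1/4}X^{1/2}.
\end{equation}

\step{Step 3: The sign of $\mu$ near the defects.}
Let $t$ be good, and set $R:=t^{1/3}$ and $\lambda:=(R\Delta)^{1/2}$. There are $O(1)$ defects, and by \eqref{defect} each has length $\lesssim R$. Outside the defects $(u-\chi)^2\lesssim G(u)$, so $\norm{u-\chi}^2\lesssim R$. Between two jumps of $\chi$, the mean of $|P|$ is $\lesssim\Lambda^{-1}(1+\norm\mu\norm{u-\chi})$. By \eqref{P}, the oscillation of $P$ there is $\lesssim(RD)^{1/2}$. Hence $|P|\lesssim\lambda$ everywhere, and $|\mu|\lesssim\lambda$ at the jumps.

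Let $U$ be the $R$-neighborhood of the defects and the jumps. The jumps divide $U$ into $O(1)$ intervals $J$ of length $\lesssim R$. If $J$ does not end at a jump, it contains a defect bounded by two zeros, and this defect contains a critical point of $u$. At that point $P=G(u)+\chi\mu|u-\chi|$ with $|u-\chi|\ge1$, so $\chi\mu\le C\lambda$. In either case \eqref{osc} gives the one-sided bound
\begin{equation}\label{sign}
\chi\mu\le C\lambda\qquad\text{on }U .
\end{equation}
Every zero of $u$ is a jump or an endpoint of a defect. So lemma \ref{l:prof} gives $\int_{U^c}|v-\chi|\dd x\lesssim e^{-C_GR}$.

\step{Step 4: The truncated distance.}
Define
\[
\theta(t):=t_0^{1/2}t^{-1/4},\qquad \Psi_\theta(z):=\int_0^{|z|}\min\{r,\theta\}\dd r,\qquad
K(t):=\int\Psi_{\theta(t)}(F)\dd x .
\]
We claim that, as long as $K\le\beta^2t_0$,
\begin{equation}\label{lyap}
\ddt(K+\alpha tY)+\frac\alpha2X\le C\beta^{-1}t_0\,t^{-7/6}.
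\end{equation}
Note that $\ddt(tY)=Y-tD$. Since $\theta$ decreases, $\dot K\le\int\Psi_\theta'(F)\mu_x\dd x$.

Suppose first that $t$ is not good. From $(\Psi_\theta')^2\le2\Psi_\theta$ we get $\dot K\le(2KD)^{1/2}\le2\beta tD$. Also $Y\le\eta\le\eta tD$. This gives \eqref{lyap} for small $\beta$.

Now let $t$ be good, and let $\Omega:=\{|F|<\theta\}$. We integrate by parts and use $F_x=f+(v-\chi)$ and $v-\chi=-\chi|v-\chi|$:
\begin{equation}\label{Kdot}
\dot K\le-\int_\Omega\mu F_x\dd x=-\int\mu f\dd x+\int_{\Omega^c}\mu f\dd x+\int_\Omega\chi\mu\,|v-\chi|\dd x .
\end{equation}
We have $|\Omega^c|\le2K/\theta^2\le2\beta^2t^{1/2}$. By \eqref{musup}, the second term on the right is therefore at most $C\beta X$.

For the third term, let $J$ be one of the intervals of step 3 that meets $\Omega$. Let $y$ and $z$ be the infimum and supremum of $J\cap\Omega$. Since $v-\chi$ has a fixed sign on $J$,
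\[
\int_{J\cap\Omega}|v-\chi|\dd x\le\Bigl|\int_y^z(F_x-f)\dd x\Bigr|\le2\theta+CR^{1/2}\norm f .
\]
Now use \eqref{sign} on $U$ and $\norm\mu_\infty\lesssim1$ outside $U$. As $\lambda\le t^{-1/3}(X+t^{-3})^{1/2}$ and $t_0$ is large, Young's inequality bounds the third term by
\[
C\lambda\bigl(\theta+R^{1/2}\norm f\bigr)+Ce^{-C_GR}\lesssim\beta X+\beta^{-1}t_0\,t^{-7/6}.
\]
With \eqref{good} and \eqref{Kdot}, this proves \eqref{lyap} once $\beta$ is small compared with $\alpha$.

By \eqref{plateau}, $K+\alpha tY$ is at most $\beta^2t_0/4$ at time $t_0$, and it is always at least $K-1$. The right-hand side of \eqref{lyap} has integral $\lesssim\beta^{-1}t_0^{5/6}$. So for large $t_0$ the function $K$ never reaches $\beta^2t_0$, and \eqref{lyap} holds on all of $[t_0,T]$. Integrating it, we find
\begin{equation}\label{out}
\int_{t_0}^TtD\dd t\lesssim t_0,\qquad \inf_{[T/2,T]}X\lesssim\frac{t_0}T .
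\end{equation}

\step{Step 5: Conclusion.}
By \eqref{out} and the Cauchy--Schwarz inequality, $\int_{t_0}^TD^{1/2}\lesssim(t_0\log T)^{1/2}$. Hence $H\lesssim t_0\log T$ on $[t_0,T]$. Choose $t\in[T/2,T]$ with $X\lesssim t_0/T$; this time is good. By \eqref{defect} the defects have length $\lesssim(t_0\log T)^{1/3}$, whereas the zeros are $\gtrsim\log T$ apart.

For large $T$, therefore, no defect joins two zeros. So every zero lies within $C(t_0\log T)^{1/3}$ of a jump, and different zeros lie near different jumps. Thus $k\le N$, and \eqref{convex} gives
\[
E_*-1/T\le E(u(t))\le Ne_*+Ct_0/T .
\]
For large $T$ this contradicts $E_*\ge Ne_*+\gamma$.
\end{proof}

\end{document}
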